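\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Stability for the inverse medium problem]{A short proof of stability for
the multifrequency inverse medium problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bao and Triki showed that the refractive index of a 1d medium satisfies a
H\"older stability estimate in terms of the boundary impedance on a bounded
frequency band, with an exponent that grows with the band. We give a short,
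self-contained proof of their theorem that uses neither trace formulas nor
scattering resonances. The Wronskian of the outgoing waves of two media is an
entire function, comparable on the real axis to the difference of the data. On a
horizontal line far up in the complex plane, it gives a Fourier transform of the
difference of the media, up to an error that is absorbed by Plancherel's
theorem. The H\"older exponent is obtained in closed form, and two derivatives of
the index are enough.
\end{abstract}

\maketitle

\noindent {\footnotesize {\bf AMS subject classifications.} 34A55, 34L25, 35R30}

\noindent {\footnotesize {\bf Key words.} Inverse medium problem, Helmholtz
equation, stability estimates, Wronskian, three lines theorem.}

\section{Introduction}

We study how stably a one-dimensional (1d) medium is determined by the waves it
reflects, when only a bounded band of frequencies is measured. Computations
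have long indicated that a wider band gives a better reconstruction (see
\cite{BLLT}), and Bao and Triki \cite{BT} expressed this by a H\"older estimate
whose exponent depends on the band. The purpose of this paper is to derive their
estimate by a short and elementary argument.

The waves obey the Helmholtz equation
\begin{equation}\label{helmholtz}
\phi''(x,k)+k^2(1+q(x))\phi(x,k)=0,\qquad x\in\R,
\end{equation}
where the medium function $q$ is real and vanishes outside $(0,1)$, and $1+q$ is
positive. For $k>0$, let $\phi_+$ be the solution that is a multiple of
$e^{ikx}$ for $x\geq1$ and equals $e^{ikx}+\mu_+(k)e^{-ikx}$ for $x\leq0$.
Likewise, let $\phi_-$ be the solution that is a multiple of $e^{-ikx}$ for
$x\leq 0$ and equals $e^{-ikx}+\mu_-(k)e^{ikx}$ for $x\geq1$. The numbers
$\mu_\pm(k)$ are the reflection coefficients, and the measurements are the
boundary impedances
\begin{equation}\label{data}
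d_+(k)=\frac{\phi_+'(0,k)}{ik\,\phi_+(0,k)},\qquad
d_-(k)=-\frac{\phi_-'(1,k)}{ik\,\phi_-(1,k)}.
\end{equation}
The inverse problem is the following.

\medskip
{\it Determine $q$ on $[0,1]$ from one of the two functions $d_+$, $d_-$, known
on the band $(0,k_0)$.}
\medskip

With complete data the problem is classical; see for instance the layer
stripping theory of Sylvester, Winebrenner and Gylys-Colwell \cite{SWG}, which
includes a well-posedness result. For a bounded band, Chen and Rokhlin \cite{CR}
coupled the Riccati equations for the impedances with a truncated trace formula,
and estimated the error of the resulting approximation of $q$. The proof in
\cite{BT} builds on that work and has two steps. The first is a H\"older estimate
from data at all frequencies. It comes from the error bounds of \cite{CR} and a
stability analysis of the truncated nonlinear system. The second is the analytic
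continuation of the data beyond $k_0$. It uses the Liouville transformation,
Hitrik's resonance-free strip \cite{Hi}, and bounds for a harmonic measure. We
keep this division into two steps, but need none of those results.

To state the theorem, fix $n_0\in(0,1)$, an integer $m\geq4$, a number $M>0$ and a
medium function $q_0\in C_0^{m+1}([0,1])$ with $1+q_0\geq n_0$. As in \cite{BT},
the admissible media form the set
\[
\Q=\{q\in C_0^{m+1}([0,1]):\ \|q-q_0\|_{C^{m+1}([0,1])}\leq M,\ \ 1+q\geq n_0\}.
\]
For $k\geq0$ and $k_0>0$ we put
\begin{equation}\label{defw}
w_0(k,k_0)=
\begin{cases}
1, & k\leq k_0,\\[1mm]
\dfrac2\pi\arcsin\dfrac{\sinh k_0}{\sinh k}, & k>k_0.
\end{cases}
\end{equation}
The following is the main theorem of \cite{BT} (Theorem 1.1 there), with the
function $w_0$ and the integer $n_\Q$ made explicit.

\begin{theorem}\label{main}
There is a constant $c_\Q>0$, depending only on $\Q$, with the following
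property. Let $q,\tilde q\in\Q$, and let $d=d_\pm$, $\tilde d=\tilde d_\pm$ be
their impedances \eqref{data}, taken with the same sign. Let $k^\star\geq 0$ be
the first frequency at which $|d-\tilde d|$ attains the value
$\|d-\tilde d\|_{L^\infty(0,+\infty)}$. Then, for every $k_0>0$,
\begin{equation}\label{mainestimate}
\|q-\tilde q\|_{L^\infty(\R)}\leq c_\Q\,
\|d-\tilde d\|_{L^\infty(0,k_0)}^{\frac{m}{m+1}w_0(k^\star,k_0)}.
\end{equation}
The function $w_0$ is continuous on $(0,+\infty)^2$. For $0<k_0\leq k^\star$ it
satisfies, with $n_\Q=1$,
\begin{equation}\label{wbounds}
\begin{aligned}
w_0(k^\star,k_0)&\geq\frac2\pi\arctan
\frac{(e^{k_0}-1)^{n_\Q}}{\sqrt{(e^{k^\star}-1)^{2n_\Q}-(e^{k_0}-1)^{2n_\Q}}},\\
w_0(k^\star,k_0)&\leq\frac2\pi\arctan\min\left\{
\frac{k_0}{\sqrt{(k^\star)^2-k_0^2}},\
\frac{e^{k_0n_\Q}}{\sqrt{e^{2k^\star n_\Q}-e^{2k_0n_\Q}}}\right\}.
\end{aligned}
\end{equation}
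\end{theorem}

When $k_0=k^\star$, the quotients in \eqref{wbounds} are read as $+\infty$.

\begin{remark}
The proof gives a little more. The factor $\frac m{m+1}$ may be replaced by any
$\alpha<1$, with a constant that depends only on $\alpha$, $n_0$ and a $C^2$ bound
for the two media. The hypothesis $\|d-\tilde d\|_{L^\infty(0,+\infty)}<1$ of
\cite{BT} is not needed. The exponent is never smaller than the one constructed
in \cite{BT}; see Remark~\ref{harmonic}. The other two theorems in the
introduction of \cite{BT} are not considered here.
\end{remark}

The ingredients of the proof are familiar. The splitting of a wave into right-
and left-going parts along the WKB solution is that of Bremmer \cite{Br}. Testing
the difference of two coefficients against products of solutions goes back to
Borg \cite{Bo}. Ramm \cite{Ra} used it to give short uniqueness proofs in 1d
inverse scattering, and Alessandrini \cite{Al} used it for stability in higher
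dimensions. Absorbing an error term by means of an exponential weight with a
large parameter is the principle behind the method of Bukhgeim and Klibanov
\cite{BK}. Continuation in the frequency is a standard tool for increasing
stability, see \cite{CIL, QXZ}, and the slit half-strip that we use is taken from
\cite{BT}. Our contribution is to combine these ideas so that both steps of the
proof become statements about a single entire function.

In Section~\ref{waves} we estimate the outgoing waves and introduce their
Wronskian. Section~\ref{global} treats data at all frequencies, and
Theorem~\ref{main} is proved in Section~\ref{proofmain}. The Appendix recalls
Gronwall's inequality and the three lines theorem. These two facts, Plancherel's
theorem and Fourier inversion are the only tools required.

\section{Properties of the outgoing waves}\label{waves}

From now on $c$ denotes a positive constant, which may change from line to line
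and depends only on $n_0$ and $\sup_{q\in\Q}\|q\|_{C^2([0,1])}$. The reflection
$x\mapsto1-x$ preserves these two quantities and exchanges $d_+$ with $d_-$. We
may therefore take $d=d_+$. A tilde marks the objects attached to $\tilde q$.

Set
\[
n=\sqrt{1+q},\qquad t(x)=\int_0^xn(y)\,dy,\qquad \rho=\frac{n'}{2n}.
\]
Then $\sqrt{n_0}\leq n$, $\|n\|_{C^2([0,1])}\leq c$ and $n(0)=n(1)=1$. For $k\in\C$,
let $(u,v)$ be the solution on $[0,1]$ of the linear Cauchy problem
\begin{equation}\label{system}
u'=ikv,\qquad v'=ikn^2u,\qquad u(1,k)=v(1,k)=e^{ikt(1)}.
\end{equation}
It is an entire function of $k$, and for real $k$ the change $k\mapsto-k$
conjugates it. For $k>0$ the function $u$ solves \eqref{helmholtz} with
$u'(1,k)=iku(1,k)$, so $\phi_+$ is a nonzero multiple of $u$. Hence
\begin{equation}\label{dquotient}
d(k)=\frac{v(0,k)}{u(0,k)}.
\end{equation}

\subsection*{Uniform bounds}
Define the amplitudes $a(x,k)$ and $b(x,k)$ by
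\begin{equation}\label{amplitudes}
u=n^{-1/2}e^{ikt}(a+b),\qquad v=n^{1/2}e^{ikt}(a-b).
\end{equation}
In particular $u=a+b$ and $v=a-b$ at $x=0$.

\begin{lemma}\label{bounds}
For $x\in[0,1]$ and $\im k\geq-\pi/2$,
\begin{equation}\label{abbounds}
|a|+|b|\leq c,\qquad |k|\,\big(|a-1|+|b|\big)\leq c.
\end{equation}
Moreover $|u(0,k)|\geq1/c$ for real $k$.
\end{lemma}

\begin{proof}
In terms of the amplitudes, \eqref{system} reads
\begin{equation}\label{absystem}
a'=\rho b,\qquad b'=\rho a-2iknb,\qquad a(1)=1,\quad b(1)=0.
\end{equation}
With $E(x,y)=e^{2ik(t(y)-t(x))}$, this is equivalent to
\begin{equation}\label{volterra}
a(x)=1-\int_x^1\rho(y)b(y)\,dy,\qquad b(x)=-\int_x^1E(x,y)\rho(y)a(y)\,dy.
\end{equation}
Since $|E(x,y)|\leq e^{\pi t(1)}\leq c$ for $y\geq x$, Gronwall's inequality
(Lemma~\ref{gronwall}) gives $|a|+|b|\leq c$. Next, $\partial_yE=2ikn(y)E$, so an
integration by parts yields
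\[
2ik\,b(x)=-\Big[E\,\frac{\rho a}{n}\Big]_{y=x}^{y=1}
+\int_x^1E\,\Big(\Big(\frac\rho n\Big)'a+\frac{\rho^2}{n}\,b\Big)\,dy .
\]
Thus $|kb|\leq c$, and the first equation in \eqref{volterra} gives
$|k(a-1)|\leq c$.

For real $k$, \eqref{absystem} implies $(|a|^2-|b|^2)'=0$, so that
$|a|^2-|b|^2=1$. Therefore $|a+b|\geq|a|-|b|=(|a|+|b|)^{-1}\geq1/c$.
\end{proof}

By \eqref{dquotient} and the lemma, $d$ is continuous on $[0,+\infty)$ and tends
to $1$ at infinity. The frequency $k^\star$ in Theorem~\ref{main} is therefore well
defined.

\subsection*{The Wronskian}
The function $d-\tilde d$ may have poles below the real axis. We clear its
denominators and work with the entire function
\[
F(k)=u(0,k)\tilde v(0,k)-v(0,k)\tilde u(0,k).
\]

\begin{lemma}\label{wronskian}
The function $F$ satisfies
\begin{align}
&|F(k)|\leq c &&\text{for } \im k\geq-\pi/2, \label{Fbounded}\\
&c^{-1}|d(k)-\tilde d(k)|\leq|F(\pm k)|\leq c\,|d(k)-\tilde d(k)|
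 &&\text{for } k\geq0, \label{Fdata}\\
&F(k)=ik\int_0^1(q-\tilde q)\,u\tilde u\,dx &&\text{for } k\in\C. \label{Fidentity}
\end{align}
\end{lemma}

\begin{proof}
For real $k$ we have $F=(\tilde d-d)\,u(0,k)\tilde u(0,k)$ and
$F(-k)=\overline{F(k)}$. So \eqref{Fbounded} and \eqref{Fdata} follow from
Lemma~\ref{bounds}. By \eqref{system}, the function $u\tilde v-v\tilde u$ vanishes
at $x=1$ and has derivative $-ik(q-\tilde q)u\tilde u$. Integrating over $(0,1)$
gives \eqref{Fidentity}.
\end{proof}

\section{Stability from data at all frequencies}\label{global}

If $u\tilde u$ is replaced by its leading term, the integral in \eqref{Fidentity}
becomes a Fourier transform. The error is linear in $q-\tilde q$ and carries a
factor $1/|k|$. The point of the next proof is that $1/k$ has a small $L^2$ norm
on the line $\im k=\gamma$ when $\gamma$ is large.

\begin{theorem}\label{allfrequencies}
Let $q,\tilde q\in\Q$ and $\delta=\|d-\tilde d\|_{L^\infty(0,+\infty)}$. For every
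$\alpha\in(0,1)$,
\[
\|q-\tilde q\|_{L^\infty(\R)}\leq\frac{c}{1-\alpha}\,\delta^\alpha .
\]
\end{theorem}

\begin{proof}
By \eqref{Fbounded} and \eqref{Fdata}, $F$ is bounded in the upper half-plane and
$|F|\leq c\delta$ on $\R$. The maximum principle (Lemma~\ref{threelines}) gives
\begin{equation}\label{Fsmall}
|F(k)|\leq c\delta\qquad\text{for }\im k\geq0.
\end{equation}

Let $\theta=t+\tilde t$ and $L=\theta(1)\leq c$. Since
$\theta'=n+\tilde n\geq2\sqrt{n_0}$, we may use $s=\theta(x)\in[0,L]$ as a new
variable. Define
\[
g(\theta(x))=\frac{n(x)-\tilde n(x)}{\sqrt{n(x)\tilde n(x)}},\qquad
G(k)=\int_0^Lg(s)e^{iks}\,ds .
\]
Then $g(s)\,ds=(q-\tilde q)(n\tilde n)^{-1/2}\,dx$. Also $g(0)=g(L)=0$ and
$\|g\|_{C^2([0,L])}\leq c$.

Let $k=\xi+i\gamma$ with $\xi\in\R$ and $\gamma>0$. By \eqref{amplitudes} and
\eqref{abbounds},
\[
u\tilde u=(n\tilde n)^{-1/2}e^{ik\theta}(1+R),\qquad |R(x,k)|\leq c/|k|.
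\]
Inserting this in \eqref{Fidentity}, we find
\[
\Big|\frac{F(k)}{ik}-G(k)\Big|\leq\frac{c}{|k|}\,N_\gamma,\qquad\text{where}\quad
N_\gamma=\int_0^L|g(s)|e^{-\gamma s}\,ds .
\]
Together with \eqref{Fsmall}, this gives
\begin{equation}\label{key}
|G(\xi+i\gamma)|\leq\frac{c_1(\delta+N_\gamma)}{|\xi+i\gamma|},
\end{equation}
for a constant $c_1\leq c$ that does not depend on $\gamma$. Now
$\xi\mapsto G(\xi+i\gamma)$ is the Fourier transform of the continuous function
$g(s)e^{-\gamma s}$, extended by zero, and
$\int_\R|\xi+i\gamma|^{-2}d\xi=\pi/\gamma$. By the Cauchy--Schwarz inequality and
Plancherel's theorem,
\begin{equation}\label{absorb}
N_\gamma^2\leq L\int_0^L|g|^2e^{-2\gamma s}ds
=\frac L{2\pi}\int_\R|G(\xi+i\gamma)|^2d\xi
\leq\frac{Lc_1^2}{2\gamma}\,(\delta+N_\gamma)^2 .
\end{equation}
Fix $\gamma=1+2Lc_1^2$, so that $1\leq\gamma\leq c$. Then
$N_\gamma\leq\frac12(\delta+N_\gamma)$, that is, $N_\gamma\leq\delta$.

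On the line $\im k=\gamma$, \eqref{key} now gives $|G(k)|\leq c\delta/|k|$. Two
integrations by parts give $|G(k)|\leq c/|k|^2$. Taking a weighted geometric mean,
we get $|G(k)|\leq c\delta^\alpha|k|^{\alpha-2}$, and Fourier inversion yields
\[
|g(s)|\leq\frac{e^{\gamma L}}{2\pi}\int_\R|G(\xi+i\gamma)|\,d\xi
\leq c\delta^\alpha\int_\R\max\{1,|\xi|\}^{\alpha-2}d\xi
\leq\frac{c\,\delta^\alpha}{1-\alpha}.
\]
Since $q-\tilde q=(n+\tilde n)\sqrt{n\tilde n}\;g\circ\theta$ on $[0,1]$, the
theorem follows.
\end{proof}

\begin{remark}
As $N_\gamma\leq\delta$ and $L\geq2\sqrt{n_0}$, \eqref{absorb} also contains the
Lipschitz estimate $\|q-\tilde q\|_{L^2(\R)}\leq c\delta$.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

It remains to estimate the data outside the measured band.

\begin{proposition}\label{continuation}
Let $q,\tilde q\in\Q$, $k_0>0$ and $\varepsilon=\|d-\tilde d\|_{L^\infty(0,k_0)}$.
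Then
\[
|d(k)-\tilde d(k)|\leq c\,\varepsilon^{w_0(k,k_0)}\qquad\text{for all }k\geq0.
\]
\end{proposition}

\begin{proof}
Only the case $k>k_0$ needs an argument. The function $\sinh$ maps the half-strip
$S=\{\re k>0,\ |\im k|<\pi/2\}$ conformally onto the right half-plane. For
$0<\re z<\pi$ we have $\re\sin z=\sin(\re z)\cosh(\im z)>0$, so the relation
\[
\sinh\kappa(z)=\frac{\sinh k_0}{\sin z}
\]
defines a holomorphic map $\kappa$ from the strip $0<\re z<\pi$ into $S$. By
\eqref{Fbounded}, $|F\circ\kappa|\leq c$ in this strip. On the line $\re z=\pi/2$
we have $\sin z=\cosh(\im z)\geq1$, hence $\kappa(z)\in(0,k_0]$, and
$|F\circ\kappa|\leq c\varepsilon$ by \eqref{Fdata}. Apply the three lines theorem
(Lemma~\ref{threelines}) in $\sigma\leq\re z\leq\pi/2$ and let $\sigma\to0^+$.
This gives
\[
|F(\kappa(z))|\leq c\,\varepsilon^{2z/\pi}\qquad\text{for real }z\in(0,\pi/2).
\]
For $z=\arcsin(\sinh k_0/\sinh k)$ we have $\kappa(z)=k$ and
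$2z/\pi=w_0(k,k_0)$. We conclude by \eqref{Fdata}.
\end{proof}

We now prove Theorem~\ref{main}. By the definition of $k^\star$ and
Proposition~\ref{continuation},
\[
\delta=|d(k^\star)-\tilde d(k^\star)|\leq c\,\varepsilon^{w_0(k^\star,k_0)} .
\]
Theorem~\ref{allfrequencies} with $\alpha=\frac m{m+1}$ then gives
\eqref{mainestimate}, with $c_\Q=(m+1)c$.

The continuity of $w_0$ is clear from \eqref{defw}. Since
$\arctan\big(X/\sqrt{Y^2-X^2}\big)=\arcsin(X/Y)$ for $0<X\leq Y$, the bounds
\eqref{wbounds} with $n_\Q=1$ amount to
\[
\frac{e^{k_0}-1}{e^{k^\star}-1}\leq\frac{\sinh k_0}{\sinh k^\star}
\leq\min\Big\{\frac{k_0}{k^\star},\ \frac{e^{k_0}}{e^{k^\star}}\Big\},
\qquad 0<k_0\leq k^\star .
\]
These inequalities hold because $\sinh k/(e^k-1)=(1+e^{-k})/2$ decreases on
$(0,+\infty)$, while $\sinh k/k$ and $e^{-k}\sinh k$ increase. The proof of
Theorem~\ref{main} is complete. \qed

\begin{remark}\label{harmonic}
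The function $w_0$ of \cite{BT} is the harmonic measure of the slit $(0,k_0]$ in
the half-strip $\{\re k>0,\ |\im k|<\pi/(2n_\Q)\}$, where $n_\Q$ is chosen so
large that this half-strip contains no resonance. Our map $\kappa$ sends the strip
$0<\re z<\pi/2$ conformally onto $S\setminus(0,k_0]$, and the line $\re z=\pi/2$
onto the slit. Thus \eqref{defw} is that harmonic measure for $n_\Q=1$. A narrower
half-strip gives a smaller harmonic measure. So for $\varepsilon<1$, the estimate
\eqref{mainestimate} implies the one in \cite{BT} for every choice of $n_\Q$.
\end{remark}

\begin{remark}
One has $\mu_+=b(0,k)/a(0,k)$, so Lemma~\ref{bounds} and $|a|^2-|b|^2=1$ give
$|\mu_+|\leq1-1/c$. By reflection the same holds for $\mu_-$. The M\"obius map
$h(\mu)=(1-\mu)/(1+\mu)$ is bi-Lipschitz on the disc $|\mu|\leq 1-1/c$, and
$d_+=h(\mu_+)$, $d_-=h(e^{2ik}\mu_-)$. Hence \eqref{Fdata}, and with it
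Theorem~\ref{main}, remains true when the data are taken to be $\mu_\pm$ or
$h(\mu_\pm)$.
\end{remark}

\section{Appendix}

We record the two classical inequalities in the form in which they were used.

\begin{lemma}[Gronwall]\label{gronwall}
Let $A\geq0$, and let $\varphi\geq0$ be continuous on $[0,1]$ with
$\varphi(x)\leq1+A\int_x^1\varphi(y)\,dy$ for all $x\in[0,1]$. Then
$\varphi\leq e^A$.
\end{lemma}

\begin{lemma}[Three lines theorem, {\cite[Theorem 12.8]{Ru}}]\label{threelines}
Let $f$ be bounded and continuous in the strip $\sigma_0\leq\re z\leq\sigma_1$ and
holomorphic in its interior. If $|f|\leq A_j$ on the line $\re z=\sigma_j$ for
$j=0,1$, then
\[
|f(z)|\leq A_0^{1-\lambda}A_1^{\lambda}\qquad\text{for }
\re z=(1-\lambda)\sigma_0+\lambda\sigma_1,\quad 0<\lambda<1 .
\]
In particular (let $\sigma_1\to+\infty$), a function that is bounded and
holomorphic in a closed half-plane is bounded there by its supremum on the
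boundary line.
\end{lemma}

\end{document}
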